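\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\U}{\mathfrak U}
\newcommand{\nov}{\mathsf T}
\newcommand{\Kir}{\mathsf K}
\newcommand{\tZ}{\mathfrak t_\Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\Fuk}{\mathsf{Fuk}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\Sh}{\mathsf{Sh}}
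\newcommand{\mmod}{\text{-}\mathrm{mod}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\title[Hypertoric mirror symmetry at all K\"ahler parameters]{Homological mirror symmetry for multiplicative hypertoric varieties at all K\"ahler parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove homological mirror symmetry for smooth multiplicative hypertoric varieties with an arbitrary complexified K\"ahler parameter, and we show that the mirror map is the identity, as Gammage, McBreen and Webster predicted. Their theorem is the case of an exact symplectic form with no B-field. We compute the wrapped Fukaya category twisted by any B-field over any commutative ring. We then show that for a non-exact K\"ahler form, the wrapped category generated by the cocores is one of these twists. The B-fields which do not come from K\"ahler parameters quantize the mirror.
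\end{abstract}

\maketitle

\section{Introduction}

Multiplicative hypertoric varieties are the K-theoretic Coulomb branches of abelian gauge theories \cite{BFN}. They come in families with a complex parameter and a complexified K\"ahler parameter, and mirror symmetry should exchange the two. Gammage, McBreen and Webster \cite{GMW} proved homological mirror symmetry when the K\"ahler parameter on the A-side is trivial. In this paper we remove that restriction.

\subsection{The mirror map}
A unimodular subtorus $T\subset(\C^\times)^n$ acts on the product of $n$ copies of
\[
(T^*\C)^\circ=\{(z,w)\in\C^2\mid 1+zw\ne0\}.
\]
The multiplicative hypertoric variety $\U_{(\beta,\alpha)}$ is a reduction of this product, with parameters $\beta,\alpha\in T^\vee$. The first is the level of the group-valued complex moment map. The second factors as $\alpha=\gamma\exp(\delta)$, where $\delta\in\mathfrak t_\R^\vee$ is the level of the real moment map and $\gamma\in T^\vee_\R$ is a B-field. According to \cite[Conjecture 1.1]{GMW}, the SYZ mirror of $\U_{(\beta,\alpha)}$ should be $\U_{(\alpha,\beta)}$, with no correction to the parameters. The main evidence is the following.

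\begin{theorem}[{\cite[Theorem B]{GMW}}]\label{thm:gmw}
For generic $\beta$, there is an equivalence $\Fuk(\U_{(\beta,1)})\cong\Coh(\U_{(1,\beta)})$.
\end{theorem}

Up to equivalence, neither of these categories depends on $\beta$. The parameter which deforms them is $\alpha$, so Theorem \ref{thm:gmw} concerns one point of the moduli space and cannot detect the mirror map. To move away from this point we have to treat B-fields, and also symplectic forms which in general are not exact even at infinity.

\subsection{Fukaya categories with a B-field}
In Section \ref{sec:algebras} we attach an explicit algebra $A_b$ to a periodic hyperplane arrangement and a parameter $b=(\alpha,\mathbf q,\kappa)$. Let $M$ be the character lattice of $(\C^\times)^n/T$, and let $c$ be the number of connected components of the matroid of the arrangement.

\begin{itheorem}\label{ith:A}
Let $\beta\in T^\vee_\R$ be generic and let $R$ be a commutative ring. There is an isomorphism
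\[
H^2(\U_{(\beta,1)};R^\times)\cong T^\vee(R)\times(R^\times)^c\times H^2(M;R^\times),
\]
under which the image of the Kirwan map is the first factor. For every class $b$ in this group, the $b$-twisted wrapped Fukaya category is
\[
\Fuk(\U_{(\beta,1)};b)\cong\Perf A_b .
\]
\end{itheorem}

\subsection{Non-exact symplectic forms}
For $\delta\neq0$, we show that $\U_{(\beta,\alpha)}$ is obtained from a Liouville manifold by adding a small closed $2$-form to $d\lambda$. We define wrapped Floer theory for such manifolds over the Novikov field $\K$, whose variable we call $\nov$, and we compute it by a general comparison. The precise statement is Theorem \ref{thm:comparison}.

\begin{itheorem}\label{ith:B}
Let $(X,\lambda)$ be a Liouville manifold of dimension at least four with $c_1=0$. Let $\Theta$ be a small closed $2$-form which near infinity is pulled back from the contact boundary, and which vanishes near a finite collection of exact cylindrical Lagrangian planes. The wrapped Fukaya category of these planes for the form $d\lambda+\Theta$ is their wrapped Fukaya category for $d\lambda$, twisted by the B-field $\nov^{-[\Theta]}$.
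\end{itheorem}

Smallness does not restrict the class $[\Theta]$, since we are free to enlarge $\lambda$.

\subsection{Homological mirror symmetry}
On the B-side we follow \cite{GMW} in writing $\Coh(\U_{(\alpha,\beta)})$ for the dg category of coherent sheaves on a crepant resolution. The resolution does not matter, and none is needed if the variety is smooth. Theorems \ref{ith:A} and \ref{ith:B}, together with a tilting bundle, give our main result.

\begin{itheorem}\label{ith:C}
Let $\beta\in T^\vee$ and $\alpha=\gamma\exp(\delta)\in T^\vee$ be any parameters for which the reduction defining $\U_{(\beta,\alpha)}$ is free. There is a $\K$-linear equivalence
\[
\Fuk(\U_{(\beta,\alpha)})\cong\Coh(\U_{(\gamma\nov^{-\delta},\,\beta)}).
\]
For suitable Floer data all counts of holomorphic polygons are finite, so that we may set $\nov=e^{-1}$. The result is a $\C$-linear equivalence
\[
\Fuk_\C(\U_{(\beta,\alpha)})\cong\Coh(\U_{(\alpha,\beta)}).
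\]
\end{itheorem}

This is the homological form of \cite[Conjecture 1.1]{GMW}. Taking $\alpha=1$ gives Theorem \ref{thm:gmw}. Taking $\beta=1$ gives mirror symmetry in the opposite direction, with the resolution on the A-side and the smoothing on the B-side.

\begin{example}
Let $T$ be the diagonal torus, $\beta=1$ and $\delta\ne0$. The A-side contains a holomorphic $\mathbb P^{n-1}$ whose lines have area $|\delta|$. Its mirror is the smooth affine variety $\{\prod_i(1+z_iw_i)=\alpha\}/\C^\times$.
\end{example}

\begin{remark}\label{rem:scope}
For $\delta=0$, our Fukaya category is the usual wrapped category of all exact cylindrical branes, and it is generated by the cocores. For $\delta\ne0$ there is no notion of exactness, and we \emph{define} it to be generated by the cocores, which persist as Lagrangian planes. This is similar to the use of Lagrangian sections in \cite{Gro}. We do not prove that every unobstructed Lagrangian of the non-exact manifold lies in this category, and we do not prove the SYZ form of the conjecture.
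\end{remark}

\subsection{Quantization}
The second factor in Theorem \ref{ith:A} is mirror to a noncommutative deformation, which has been studied algebraically in \cite{Coo,Gan}.

\begin{itheorem}\label{ith:D}
For $b=(\alpha,\mathbf q,1)$, the wrapped Floer cohomology of a cocore is a quantum multiplicative hypertoric algebra. If $R$ is a field and $\alpha(\sigma)\notin q_\sigma^\Z$ for every circuit $\sigma$, then any one cocore split-generates $\Fuk(\U_{(\beta,1)};b)$.
\end{itheorem}

\subsection{Relation with earlier work}
Theorem \ref{thm:gmw} was proved for a Liouville structure coming from hyperk\"ahler geometry. Hu and Shende \cite{HuS} have since shown that a Stein structure gives the same category, and McBreen, Shende and Zhou \cite{MSZ} have proved that the equivalence is compatible with reduction by the residual torus. These papers all take $\alpha=1$. We work with a Stein structure throughout, because we need nonzero levels of its moment map.

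In complex dimension two the A-side is a cyclic plumbing of spheres, and $A_b$ is a deformed multiplicative preprojective algebra. This case of Theorem \ref{ith:A} goes back to Bezrukavnikov--Kapranov \cite{BK} for microlocal sheaves and to Etg\"u--Lekili \cite{EL} for Fukaya categories; see also \cite{Lek}. In the same dimension, Rydholm \cite[\S5.1]{Ryd} conjectures that these algebras govern the non-exact case.

The principle that a non-exact deformation amounts to a twist is due, for symplectic cohomology, to Ritter \cite{Rit}, with extensions in \cite{BR} to convex manifolds and in \cite{GM} to magnetic cotangent bundles. Our proof of Theorem \ref{ith:B} is an infinite iteration of Fukaya's trick \cite{Fuk}. The overall plan of matching a skeleton with a tilting bundle is that of \cite{GMW}, and we indicate below where we borrow individual arguments.

\subsection{Notation and conventions}
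We write $T_\R$ for the compact torus in $T$, $\tZ$ for the cocharacter lattice, and $T^\vee(R)=\Hom(\tZ,R^\times)$. For an algebra or linear category $A$, we write $A\mmod$ for the derived category of left modules and $\Perf A$ for perfect right modules. We write $\cW$ for a wrapped category and $\Fuk=\Perf\cW$. The Novikov field has complex coefficients and real exponents.

The Kirwan map $\Kir\colon\Hom(\tZ,\Gamma)\to H^2(\U;\Gamma)$ is normalized by $[\omega]=\Kir(\delta)$. A B-field $b$ weights a polygon $u$ by $b(u)^{-1}$, in line with the weight $e^{-\omega(u)}$. Other sign conventions would replace $\alpha$ by $\alpha^{-1}$. This is harmless, since the map $(z,w)\mapsto(z,-w/(1+zw))$ identifies $\U_{(\alpha,\beta)}$ with $\U_{(\alpha^{-1},\beta)}$. Grading and orientation data are fixed in Proposition \ref{prop:musheaves}, so that $b=1$ gives the algebra of \cite{GMW}.

\section{Multiplicative hypertoric varieties}

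Let $G=(\C^\times)^n/T$, of dimension $d$. Let $N=\Z^n/\tZ$ be its cocharacter lattice and $u_1,\dots,u_n\in N$ the images of the standard basis. The dual lattice $M$ lies in $\Z^n$, with $\langle m,u_i\rangle=m_i$. As in \cite{GMW}, we assume that no $u_i$ vanishes and that $T$ is \textbf{unimodular}: every linearly independent subset of the $u_i$ is part of a basis of $N$. A \textbf{circuit} is a primitive vector $\sigma\in\tZ$ of minimal support. Its entries are $0,\pm1$, and the circuits span $\tZ$.

\subsection{The K\"ahler structure}
On $W=((T^*\C)^\circ)^n$, put $s_i=1+z_iw_i$ and $\zeta_i=\log s_i=\rho_i+\mathrm i\theta_i$. We use the potential
\[
\phi=\sum_{i=1}^n\left(\frac{|z_i|^2+|w_i|^2}{2|s_i|^{1/2}}+4\rho_i^2\right),\qquad\lambda=-d\phi\circ J,\qquad\omega=d\lambda .
\]
Locally $\phi$ is the pullback of a quadratic potential on a flat space, under the holomorphic immersion with components $z_is_i^{-1/4}$, $w_is_i^{-1/4}$, $\zeta_i$. Hence $\omega$ is K\"ahler, and $|\nabla\phi|^2\le2\phi$ on every complex submanifold. The torus $(\R/\Z)^n$ acts with opposite weights on $z_i$ and $w_i$, and its moment map is
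\[
\mu_i=2\pi|s_i|^{-1/2}(|z_i|^2-|w_i|^2).
\]
Both $\phi$ and $(\mu,\rho)\colon W\to\R^{2n}$ are proper, and the fibers of $(\mu,\rho)$ are isotropic.

Let $\mu_T$ be the image of $\mu$ in $\mathfrak t_\R^\vee$, and let $Y_\beta\subset W$ be the locus where $s\in(\C^\times)^n$ maps to $\beta\in T^\vee$.

\begin{definition}
For $\alpha=\gamma\exp(\delta)$, the \textbf{multiplicative hypertoric variety} $\U_{(\beta,\alpha)}$ is the K\"ahler quotient $(Y_\beta\cap\mu_T^{-1}(\delta))/T_\R$ with the B-field $\Kir(\gamma)$. The pair $(\beta,\delta)$ is \textbf{regular} if no circuit satisfies both $\beta(\sigma)=1$ and $\delta(\sigma)=0$. We call $\beta$ \textbf{generic} if $(\beta,0)$ is regular.
\end{definition}

A point of $W$ has a nontrivial stabilizer in $T$ exactly when $z_i=w_i=0$ on the support of some circuit, and these are also the critical points of $W\to T^\vee$. Thus $(\beta,\delta)$ is regular exactly when the reduction is free.

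\begin{lemma}\label{lem:transport}
If $(\beta,\delta)$ and $(\beta',\delta)$ are regular, there is a symplectomorphism $\U_{(\beta,\alpha)}\cong\U_{(\beta',\alpha)}$ compatible with the Kirwan maps.
\end{lemma}

\begin{proof}
The regular $\beta$ form the complement of a divisor, so we can join $\beta$ to $\beta'$ through regular values. Symplectic parallel transport for $W\to T^\vee$ follows the shortest lift of the velocity $\dot\beta$. This lift is a combination of the gradients of the $\rho_i$ and $\theta_i$, so it is torus-invariant and preserves $\mu$. Since $(\mu,\rho)$ is proper, it suffices to bound $\dot\rho$.

Consider the smallest closed face of a coordinate orthant containing $\dot\rho$. It contains no nonzero $m\in M_\R$, since otherwise subtracting a small multiple of $m$ from $\dot\rho$ would give a shorter lift. There are finitely many faces, and on each face meeting $M_\R$ only at $0$ the norm is bounded by a multiple of the norm in $\R^n/M_\R$. Hence $|\dot\rho|\le C|\dot\beta|$.
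\end{proof}

\subsection{The algebras}\label{sec:algebras}
Let $\beta\in T^\vee_\R$ be generic. Choose a lift $\tilde\beta\in\mathfrak t^\vee_\R$ under $\exp(2\pi\mathrm i\,\cdot)$, and let $V\subset\R^n$ be its preimage, an affine space over $M_\R$. The hyperplanes $H_{i,k}=\{v\in V\mid v_i=k\}$, for $k\in\Z$, form an $M$-periodic arrangement with bounded chambers. For a face $F$, let $I_F$ be the set of $i$ such that $v_i\in\Z$ on $F$. By genericity and unimodularity, $\{u_i\}_{i\in I_F}$ is part of a basis of $N$. We label the chamber $\{x_i<v_i<x_i+1\}$ by $x\in\Z^n$, and write $\Xi$ for the set of nonempty chambers.

Let $\Gamma$ be an abelian group, written multiplicatively. A family $(a_H)$ in $\Gamma$, indexed by the hyperplanes, is \textbf{quasi-periodic} if for every $m\in M$ there is a character $q(m,-)\colon N\to\Gamma$ with $a_{H_{i,k}+m}=q(m,u_i)\,a_{H_{i,k}}$.

\begin{lemma}\label{lem:quasiperiodic}
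The quasi-periodic families are those of the form $a_{H_{i,k}}=a_iq_i^k$, where $\mathbf q=(q_i)$ takes a constant value $q_\sigma$ on the support of each circuit $\sigma$.
\end{lemma}

\begin{proof}
Taking $m$ with $m_i=1$ shows that $a_{H_{i,k+1}}/a_{H_{i,k}}$ is a constant $q_i$. The character $u_i\mapsto q_i^{m_i}$ exists if and only if $\prod_iq_i^{m_i\sigma_i}=1$ for all circuits. By unimodularity, $(m_i\sigma_i)_i$ ranges over all integer vectors with sum zero supported on $\sigma$.
\end{proof}

Modulo multiplication by characters of $N$, the vector $\mathbf a=(a_i)$ is the same as its restriction $\alpha\in\Hom(\tZ,\Gamma)$. A \textbf{parameter} is an element
\[
b=(\alpha,\mathbf q,\kappa)\in\mathcal P(\Gamma):=\Hom(\tZ,\Gamma)\times\Gamma^c\times H^2(M;\Gamma).
\]

\begin{definition}\label{def:algebra}
Let $b\in\mathcal P(R^\times)$, and choose representatives $\mathbf a$ and $\kappa$. Let $S=R[N]$, with monomials $t^\nu$, and put $f_H=a_Ht^{u_i}-1$ for $H=H_{i,k}$. The $S$-linear category $\cA$ has objects $\Xi$, free morphism modules $\Hom(x,y)=Sc_{yx}$, and composition
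\[
c_{zy}c_{yx}=c_{zx}\prod_Hf_H,
\]
where $H$ runs over the hyperplanes separating $y$ from both $x$ and $z$. The lattice $M$ acts on $\cA$ by $m(c_{yx})=c_{y+m,x+m}$ and $m(t^\nu)=q(m,\nu)t^\nu$. Adjoin isomorphisms $\tau_m\colon x\to x+m$ with
\[
\tau_mg=m(g)\tau_m,\qquad\tau_m\tau_{m'}=\kappa(m,m')\tau_{m+m'}.
\]
The algebra $A_b$ is the endomorphism algebra of the sum of one chamber from each $M$-orbit.
\end{definition}

Thus $A_b$-modules are $\cA$-modules with a $\kappa$-twisted $M$-equivariant structure. For a face $F$, we write $\cA_F$ for the full subcategory of $\cA$ on the chambers adjacent to $F$.

\section{The Stein structure and its skeleton}

In this section and the next, $\beta\in T^\vee_\R$ is generic, $Y=Y_\beta$ and $X=\U_{(\beta,1)}$. Both are Stein manifolds with potential $\phi$ and Liouville field $Z=\nabla\phi$. This field is complete because $Z\phi\le2\phi$. The components of $(\mu,\rho)\colon X\to M_\R\times M_\R$ Poisson commute, since the fibers are isotropic of half dimension.

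\subsection{The skeleton}

\begin{proposition}\label{prop:skeleton}
On $Y$ and on $X$ we have $Z\mu=\mu$, and
\begin{equation}\label{eq:expand}
|Z\rho-\rho|\le\tfrac14|\rho|\qquad\text{on }\{\mu=0,\ |\rho|\le1\}.
\end{equation}
The skeleta $P\subset Y$ and $\LL=P/T_\R\subset X$ are the compact sets $\{\mu=\rho=0\}$.
\end{proposition}

\begin{proof}
We have $Z\mu=\mu$ because $\mu_i$ is the contraction of $\lambda$ with a vector field preserving $\lambda$. On $\mu^{-1}(0)$ we have $\phi=\sum_i\psi(\zeta_i)$, where
\[
\psi=g+4\rho^2,\qquad g=2|\sinh(\zeta/2)|=(2\cosh\rho-2\cos\theta)^{1/2}.
\]
Where no $s_i$ equals $1$, this sum is a K\"ahler potential for the reduction by $(\R/\Z)^n$. So $Z$ projects to its gradient for the metric $\sum_i\Delta\psi(\zeta_i)|d\zeta_i|^2$. We compute
\[
\psi_\rho=\frac{\sinh\rho}g+8\rho,\qquad\Delta\psi=\frac{\cosh\rho+\cos\theta}{2g}+8\ge8 .
\]
For $|\rho|\le1$ we have $|\rho|\le g\le3$, and therefore
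\[
|\psi_\rho-\rho\Delta\psi|=\left|\frac{\sinh\rho-\rho\cosh\rho}g+\frac{\rho g}4\right|\le2|\rho| .
\]
The vector $e=Z\rho-\rho\in M_\R$ satisfies
\[
\sum_i\Delta\psi(\zeta_i)\,e_i\xi_i=\sum_i(\psi_\rho-\rho\Delta\psi)(\zeta_i)\,\xi_i\qquad\text{for all }\xi\in M_\R .
\]
Taking $\xi=e$ gives $8|e|^2\le2|\rho||e|$. This proves \eqref{eq:expand} on a dense subset, and hence everywhere. In particular $\{\mu=\rho=0\}$ is invariant.

A critical point of $\phi$ has $\mu=0$. It also has $\rho=0$: rescaling $\rho$ preserves the conditions $s_i=1$, and changes $\phi$ at the rate $\sum_{\rho_i\ne0}\rho_i\psi_\rho(\zeta_i)$, which is positive unless $\rho=0$. A trajectory which does not escape has $\mu=0$ and accumulates only at critical points, so $\rho\to0$ along it. By \eqref{eq:expand}, this forces $\rho=0$.
\end{proof}

The functions $\theta_i/2\pi$ define a map $p\colon\LL\to V/M$. Its fiber over a point of $F$ is the quotient of $G_\R$ by the circles $u_i$, $i\in I_F$. The Hamiltonian flows of the components of $\rho$ preserve $\LL$, commute with $G_\R$, and move $p$ transitively along each face. Setting
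\[
z_i=w_i=(2\sin(\theta_i/2))^{1/2}e^{\mathrm i(\theta_i+\pi)/4},\qquad0\le\theta_i\le2\pi,
\]
defines a continuous map $V/M\to P$, and hence a section $\varsigma$ of $p$. The involution $\iota(z,w)=(w,z)$ preserves $\lambda$, $\LL$ and $p$. It fixes $\varsigma$ and inverts the action of $G_\R$.

\subsection{Cocores and local models}
We construct cocores by modifying the Liouville form, as in \cite[\S3]{GMW}. A \textbf{plane} will mean a properly embedded Lagrangian whose compactification at infinity is a closed ball.

\begin{lemma}\label{lem:cocores}
For each chamber $x$, there is an exact cylindrical plane $L_x\subset X$ which meets $\LL$ once, transversely, at a point over $x$.
\end{lemma}

\begin{proof}
Choose $o\in\LL$ over $x$. The Hamiltonian fields of the components of $(\mu,\rho)$ span $T_o\LL$. So there is a function $h$ of $(\mu,\rho)$, supported in $\{|\mu|,|\rho|\le1/2\}$, such that the Liouville field $Z'$ of $\lambda+dh$ vanishes at $o$. We have $Z'\mu=Z\mu$ and $Z'\rho=Z\rho$. By Proposition \ref{prop:skeleton}, a trajectory of $Z'$ outside $\LL$ eventually leaves the support of $h$ for good, and then escapes.

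By \eqref{eq:expand}, the linearization of $Z'$ on $T_oX/T_o\LL$ has eigenvalues of real part at least $3/4$. The eigenvalues on $T_o\LL$ are one minus these. Let $L_x$ be the strong unstable manifold for the former. Under the backward flow its tangent vectors shrink faster than $e^{-2t/3}$, while $\omega$ scales by $e^{-t}$. Hence $L_x$ is Lagrangian. It is $Z'$-invariant and meets the invariant set $\LL$ only at $o$. All its other points escape, so it is an exact cylindrical plane.
\end{proof}

\begin{lemma}\label{lem:chart}
Let $v$ be a vertex of a chamber $x$, and let $I=I_v$. Near $\varsigma(v)$ there is a symplectic chart $T^*\C^I$ in which $\LL$ is the union of the conormals to the coordinate subspaces, the branch over $x$ is the zero section, and $G_\R$ and $\iota$ act by the cotangent lifts of rotations and of complex conjugation.
\end{lemma}

\begin{proof}
By unimodularity, we can fix the $T_\R$-gauge near $\varsigma(v)$ by requiring $\arg z_j=\arg w_j$ for $j\notin I$. The $\mu_j$ and $\zeta_j$ are affine functions of the $\mu_i$ and $\zeta_i$ with $i\in I$. So $(z_i,w_i)_{i\in I}$ are local coordinates on $X$, equivariant for $G_\R$ and $\iota$.

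In these coordinates $\omega=\omega_I+\omega'$. Here $\omega_I$ is the product form, and $\omega'$ is a sum over $j\notin I$ of closed forms in the variables $(\mu_j,\rho_j,\theta_j)$. Each summand has a primitive with no $d\theta_j$ term. After averaging, $\omega'$ has an invariant primitive which is a combination of the $d\mu_i$ and $d\rho_i$. The forms $\omega_I+t\omega'$ agree at the origin and vanish on the fibers of $(\mu,\rho)$. The Moser field is therefore a combination of the Hamiltonian fields of the commuting functions $\mu_i,\rho_i$, and it preserves them. This reduces us to the product form, and so to a single factor.

In one factor, $\LL$ consists near the origin of the two transverse Lagrangian discs $w=\pm\mathrm ie^{\mathrm i\theta/2}\bar z$, where $2\sin(\theta/2)=\pm|z|^2$. The group $O(2)$ generated by the circle and $\iota$ acts on each through its standard representation. Apply the equivariant Weinstein neighborhood theorem to either disc. The other becomes the graph of $dk$ over the cotangent fiber, for an invariant function $k$, and the Hamiltonian flow of $k$ straightens it while fixing the zero section.
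\end{proof}

\section{Twisted microlocal sheaves and the Fukaya category}

\subsection{B-fields}
The preimages under $p$ of the open stars of the vertices give an $M$-invariant open cover of the universal cover of $\LL$. Let $(a_H)$ be quasi-periodic. For each vertex $v$, let $\chi_v\colon N\to\Gamma$ be the character with $\chi_v(u_i)=a_{H_{i,v_i}}$ for $i\in I_v$. If the stars of $v$ and $v'$ intersect in the star of $F$, then $\chi_v/\chi_{v'}$ kills $u_i$ for $i\in I_F$. It is therefore the monodromy of a $\Gamma$-torsor $E_{vv'}$ on the overlap, trivialized along $\varsigma$. These torsors form a cocycle, which is $M$-invariant because $\chi_{v+m}=q(m,-)\chi_v$. They define a gerbe on $\LL$. Multiplying by $p^*\kappa$, we obtain a map
\begin{equation}\label{eq:gerbes}
\mathcal P(\Gamma)\longrightarrow H^2(\LL;\Gamma)=H^2(X;\Gamma).
\end{equation}

\begin{lemma}\label{lem:bfields}
The map \eqref{eq:gerbes} is an isomorphism. Up to an overall sign convention, it sends $(\alpha,1,1)$ to $\Kir(\alpha)$.
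\end{lemma}

\begin{proof}
Consider the Leray spectral sequence of $p$. The sheaf $R^2p_*\Gamma$ is constructible and vanishes at the vertices, so it has no sections. The section $\varsigma$ splits off the bottom row. Hence
\[
H^2(\LL;\Gamma)=H^2(M;\Gamma)\times H^1(V/M;\mathcal K),\qquad\mathcal K=R^1p_*\Gamma .
\]
On $V$ there is an exact sequence of sheaves
\[
1\to\mathcal K\to\Hom(N,\Gamma)_V\to\prod_H\Gamma_H\to1,
\]
where the second map evaluates on $u_i$ along $H_{i,k}$. It follows that $H^0(V;\mathcal K)$ is trivial, and that $H^1(V;\mathcal K)$ is the group of all families $(a_H)$ modulo characters. So $H^1(V/M;\mathcal K)=H^1(V;\mathcal K)^M$ is the group of quasi-periodic families modulo characters. The connecting homomorphism is represented by the cocycle $\chi_v/\chi_{v'}$, and Lemma \ref{lem:quasiperiodic} gives the first claim.

Up to sign, $\Kir(\alpha)$ classifies the gerbe of $\Gamma$-torsors on $P$ with monodromy $\alpha$ along the fibers of $P\to\LL$. Over the star of $v$, the space $P$ has fundamental group $\Z^n/\Z^{I_v}$, and this gerbe has an object with monodromy $\mathbf a/\chi_v$, trivialized along $V/M\to P$. These objects differ by the $E_{vv'}$.
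\end{proof}

\subsection{A gluing lemma}
For $b=1$, the next statement is proved in Appendix C of \cite{GMW}, which is joint with C\^ot\'e and Hilburn. We follow their idea of sheaves receding from a chamber.

\begin{lemma}\label{lem:gluing}
The restriction functor $\cA\mmod\to\varprojlim_F\cA_F\mmod$ is an equivalence.
\end{lemma}

\begin{proof}
Let $P_x=\Hom(x,-)$. It suffices to show that the image of $P_x$ corepresents evaluation at $x$. Indeed, these images are then compact generators of the limit, and restriction is fully faithful on the $P_x$.

For a face $F$, let $Fx$ be the chamber adjacent to $F$ which lies on the same side as $x$ of each hyperplane containing $F$. If $y$ is adjacent to $F$, then $c_{y,Fx}c_{Fx,x}=c_{yx}$. So $P_x$ restricts on $\cA_F$ to $P_{Fx}$. For an object $\mathcal M$ of the limit, we thus have $\Hom(P_x,\mathcal M)=R\Gamma(V,\mathcal H)$, where $\mathcal H$ is constructible with stalks $\mathcal H_F=\mathcal M(Fx)$. The generization maps $\mathcal H_F\to\mathcal H_{Fx}$ are isomorphisms.

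Fix a point $o$ in the chamber $x$. A ray from $o$ lies in $Fx$ just before it meets $F$. Hence each segment $(o,v]$ is a finite union of half-open intervals on which $\mathcal H$ is constant, and $R\Gamma_c((o,v],\mathcal H)=0$. Base change for the radial projection gives $R\Gamma_c(B\setminus o,\mathcal H)=0$ for every closed ball $B$ about $o$. So $R\Gamma(B,\mathcal H)=\mathcal H_o=\mathcal M(x)$, and we conclude by exhausting $V$.
\end{proof}

\subsection{The microlocal calculation}
The bundle $TX$ is stably a sum of bundles $\mathcal L_i\oplus\mathcal L_i^{-1}\cong\mathcal L_i\otimes_\R\C$, so $X$ has a stable polarization. This defines a sheaf of categories $\mu\Sh$ on $\LL$, as in \cite{NS}. Rank one local systems act on it by tensor product. So for $b\in H^2(\LL;R^\times)$ we can reglue its $R$-linear version to obtain a twisted sheaf of categories $\mu\Sh_b$.

The untwisted category is computed in \cite[\S4]{GMW}. In order to twist it, we need generators on which the action of local systems is known, and the involution $\iota$ will single these out.

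\begin{proposition}\label{prop:musheaves}
There are a stable polarization of $X$ and a class $b_0\in H^2(X;\pm1)$ such that
\[
\mu\Sh_{b_0b}(\LL)\cong A_b\mmod
\]
for all $R$ and $b\in\mathcal P(R^\times)$. The microstalk over a chamber corresponds to evaluation at that chamber.
\end{proposition}

\begin{proof}
We begin with coefficients in $\Z$ and no twist.

\emph{Step 1: local categories.} The pullback to $V$ of $p_*\mu\Sh$ is locally constant along each face, by Hamiltonian invariance. It is therefore described by an $M$-equivariant diagram $F\mapsto\cC(F)$ on the face poset. For each chamber $x$, choose a microstalk functor along $\varsigma(x)$, equivariantly for $M$. Let $\cB_F$ be the dg category whose objects are the microstalk functors on $\cC(F)$ for the chambers adjacent to $F$.

Choose a vertex $v$ of $F$, and a chart as in Lemma \ref{lem:chart} whose zero section lies over a chamber adjacent to $F$. The chart lifts to a contactomorphism of contactizations matching the Legendrians, and all polarizations on it are homotopic. So $\cC(F)$ is the category of complexes on $\C^{I_F}\times(\C^\times)^{I_v\setminus I_F}$ which are locally constant along the coordinate strata.

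Recall the standard description of this category \cite{GGM}, \cite[\S4.2]{GMW}. A complex on $\C$ is given by its nearby fiber $\Psi$, the monodromy $t$, and a map from the stalk at $0$ to the homotopy invariants of $t$. Passing to the cone $\Phi$ of the map from the stalk to $\Psi$, we can rewrite this as a pair of maps $\Psi\rightleftarrows\Phi$ with composite $t-1$. So it is a module over the category $\cB$ with two objects, whose morphism modules are free of rank one over $\Z[t^{\pm1}]$, and whose generating arrows compose to $t-1$ in either order.

By the K\"unneth formula, $\cC(F)=\cB_F\mmod$, the category $\cB_F$ is a full subcategory of $\cB_v$, and $\cB_v\cong\cB^{\otimes I_v}$ up to shifts of objects. For the last statement we use that $\varsigma$ is continuous and $\iota$-fixed, so that in the chart it is a product of unions of real half-lines. The center of $\cB_F$ is $\Z[N]$, where $t^\nu$ acts on each microstalk, up to sign, by monodromy along $\nu\in\pi_1G_\R$. As $V$ is simply connected, we can identify all these centers.

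\emph{Step 2: degrees.} Coorient $H_{i,k}$ by increasing $v_i$. The morphisms which cross a facet positively lie in a single degree. By Step 1, these degrees form a $1$-cocycle on the cell complex dual to the arrangement in $V/M$. Changing the polarization by a map $X\to S^1\to U/O$ adds an arbitrary class in $H^1(V/M;\Z)$ to this cocycle; see \cite[\S11]{NS}. Choose the polarization so that the class vanishes. After shifting the microstalk functors, each $\cB_F$ is an ordinary linear category. From now on there are no higher coherences to track.

\emph{Step 3: generators.} The involution $\iota$ acts on $\cB_F$, fixing the objects and sending $t^\nu$ to $\pm t^{-\nu}$. Defining this action requires an identification of the polarization with its pullback, but two choices differ by a shift and a rank one $\Z$-local system, so they change only signs.

Let $F$ be a facet in $H_{i,k}$. The generators of the module of morphisms crossing $F$ positively form, modulo sign, an $N$-torsor. In any chart, $\iota$ acts on $\cB^{\otimes I_v}$ factor by factor. So a generator $c$ from the $i$-th factor satisfies $\iota(c)=\pm t^{ju_i}c$ for some $j\in\Z$. Replacing $c$ by $t^\nu c$ changes this exponent by $-2\nu$. Hence there is a generator $c_F$, unique up to sign, with
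\[
\iota(c_F)\in\{\pm c_F,\ \pm t^{u_i}c_F\}.
\]
In every chart, $c_F$ comes from the $i$-th tensor factor, and up to sign it is the same element there for all facets in $H_{i,k}$. Its characterization does not mention a chart and is $M$-invariant.

\emph{Step 4: signs.} By Step 3, the $c_F$ commute up to sign around each face of codimension two. These signs form a $2$-cocycle on the dual complex of $V$, which is contractible. So we may choose the signs of the $c_F$ to make all squares commute. Normalize the reverse generator so that its composite with $c_F$ is $a^0_Ft^{u_i}-1$, with $a^0_F=\pm1$. By the charts, $a_F^0$ depends only on the hyperplane containing $F$.

We have now identified the diagram $\cB_F$ with the diagram $\cA_F$ for the family $(a^0_H)$. An element $m\in M$ acts on the center by a sign character, so this family is quasi-periodic. It preserves the $c_F$ up to a coboundary. Absorbing this coboundary into the identification of microstalk functors leaves a cocycle $\kappa_0\colon M\times M\to\{\pm1\}$. The equivariant diagram is thus the one given by Definition \ref{def:algebra}, for some $b_0\in\mathcal P(\pm1)$.

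\emph{Step 5: twisting.} Extend scalars to $R$, and twist by $b$ as in \eqref{eq:gerbes}. A twisted object consists of $\mathcal F_v\in\cC(v)$ with coherent isomorphisms $\mathcal F_v\cong\mathcal F_{v'}\otimes E_{vv'}$. Since $E_{vv'}$ is trivialized along $\varsigma$, tensoring with it commutes with the microstalk functors, and so acts by an automorphism of $\cB_F$. In the chart, $E_{vv'}$ is pulled back from $(\C^\times)^{I_v\setminus I_F}$, whereas the arrows of $\cB_F$ chosen in Steps 3 and 4 come from the factors in $I_F$. The automorphism therefore fixes these arrows, and multiplies $t^\nu$ by $\chi_v(\nu)/\chi_{v'}(\nu)$.

It follows that the arrows and the operators $\tilde t^{\,\nu}=\chi_v(\nu)^{-1}t^\nu$ glue over $V$. They satisfy
\[
a^0_Ht^{u_i}-1=a^0_Ha_H\tilde t^{\,u_i}-1,\qquad m(\tilde t^{\,\nu})=q_0(m,\nu)q(m,\nu)\tilde t^{\,\nu},
\]
where $q_0$ is the sign character of Step 4. The factor $p^*\kappa$ multiplies $\kappa_0$ by $\kappa$. So twisting by $b$ replaces the parameter $b_0$ by $b_0b$. Since $b_0^2=1$, twisting by $b_0b$ gives the diagram with parameter $b$. Apply Lemma \ref{lem:gluing} and pass to $M$-equivariant objects.
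\end{proof}

\subsection{Comparison with the Fukaya category}
A B-field enters Floer theory in the same way as a background class in $H^2(X;\pm1)$. Each Lagrangian carries a trivialization of $b$, and each polygon is weighted by a unit which depends only on its homotopy class and is multiplicative under gluing.

We use the basic properties of partially wrapped categories with these weights. They are functoriality \cite[\S3]{GPS1}, K\"unneth stabilization, the wrapping exact triangle, generation by generalized cocores and linking discs, and stop removal \cite[\S1]{GPS2}, together with full faithfulness of doubling \cite[Example 10.7]{GPS2}. The proofs are unchanged. Holomorphic curves enter them through cobordisms and bijections of moduli spaces, which preserve homotopy classes, and through estimates showing that certain moduli spaces are empty.

Let $X$ be a stably polarized analytic Liouville manifold whose skeleton is subanalytic, isotropic and admits cocores. Then \cite[Theorem 1.4]{GPS3} gives an equivalence $\Perf\cW(X)^{\mathrm{op}}\cong\mu\Sh(\LL)^c$, taking cocores to corepresentatives of microstalks. Our $X$ satisfies these hypotheses by Proposition \ref{prop:skeleton} and Lemma \ref{lem:cocores}. We need the twisted version.

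\begin{proposition}\label{prop:gps}
For $b\in H^2(X;R^\times)$ there is an equivalence $\Perf\cW(X;b)^{\mathrm{op}}\cong\mu\Sh_b(\LL)^c$, taking $L_x$ to a corepresentative of the microstalk over $x$.
\end{proposition}

\begin{proof}
We follow the two stages of \cite{GPS3}.

\emph{Cotangent bundles.} Let $Q$ be a closed analytic manifold with a class $b$, and let $\Lambda\subset S^*Q$ be closed, subanalytic and isotropic. We claim that
\begin{equation}\label{eq:cotangent}
\Perf\cW(T^*Q,\Lambda;b)^{\mathrm{op}}\cong\Sh_{\Lambda,b}(Q)^c,
\end{equation}
with linking discs going to corepresentatives of microstalks. Shrinking $\Lambda$ replaces the two sides by their quotients by such objects. So we may assume that $\Lambda$ is the conormal to a fine Whitney triangulation.

Trivialize $b$ on the star of each simplex $s$, and let $K_s$ be the conormal of this star. By \cite[\S5]{GPS3}, $HW(K_s,K_t)$ is freely generated by a continuation element if $\operatorname{star}(t)\subset\operatorname{star}(s)$, and vanishes otherwise. That calculation uses isotopies and Lagrangians meeting in at most one point, so it holds with weights. Continuation elements compose to continuation elements, up to the change of trivialization. The $K_s$ therefore span the incidence category twisted by the \v Cech cocycle of $b$. So do the compact generators $R_{\operatorname{star}(s)}$ of $\Sh_{\Lambda,b}(Q)$.

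Now take a linking disc or cotangent fiber over the star of a vertex. Choose a ball $U$ containing the closed star, and trivialize $b$ on $U$. By the untwisted theorem for $T^*U$ \cite[Theorem 1.1]{GPS3}, our object is a complex of the $K_s$ with $s$ in this star, and the same complex of sheaves corepresents the microstalk or stalk. Push both statements forward to $Q$. Since linking discs and fibers generate, this proves the claim.

\emph{Embedding and doubling.} Let $X_0\subset X$ be a Liouville domain completing to $X$. Take $Q$ to be the double of a disc bundle over $X_0$, chosen so that $TQ|_{X_0}$ stably represents the polarization. Since $Q$ retracts onto $X_0$, the class $b$ extends to $Q$. For large fiber dimension, the h-principle used in \cite[\S7]{GPS3} embeds a domain in $X\times\C^k$ as a Liouville hypersurface in $S^*Q$, in the given homotopy class. Let $\Lambda$ be the double of $\LL\times[-1,1]^k$ constructed there. We have functors
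\[
\Perf\cW(X;b)^{\mathrm{op}}\longrightarrow\Perf\cW(T^*Q,\Lambda;b)^{\mathrm{op}}\cong\Sh_{\Lambda,b}(Q)^c\longleftarrow\mu\Sh_b(\LL)^c .
\]
The left one is fully faithful by stabilization and doubling, and takes the generators $L_x$ to linking discs. The right one is left adjoint to microlocalization, and takes the generating corepresentatives of microstalks to corepresentatives of microstalks. By \eqref{eq:cotangent}, it remains to see that the right one is fully faithful.

Without a twist, this is antimicrolocalization \cite[\S7]{NS}. By Lemma \ref{lem:bfields}, every $b$ is obtained by extension of scalars from a universal class in $H^2(X;\Gamma)$, where $\Gamma$ is a lattice and $R=\Z[\Gamma]$. Let $\widehat Q\to Q$ be the principal $\Gamma_\R/\Gamma$-bundle with this Chern class. Twisted sheaves or microsheaves on $Q$ are ordinary sheaves or microsheaves on $\widehat Q$ with the pulled back microsupport, as one sees on trivializing open sets. The pullback of a double is a double. So the untwisted statement on $\widehat Q$ gives the result.
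\end{proof}

From now on we include $b_0$ in the orientation data and omit it from the notation.

\begin{proof}[Proof of Theorem \ref{ith:A}]
Combine Lemma \ref{lem:bfields} with Propositions \ref{prop:musheaves} and \ref{prop:gps}. With suitable gradings, the generator $\bigoplus_{x\in\Xi/M}L_x$ has endomorphism algebra $A_b$, concentrated in degree zero.
\end{proof}

\section{Non-exact symplectic forms}

\subsection{Conical ends}
Let $(X,\lambda)$ be a Liouville manifold of dimension at least four with $c_1=0$, equipped with grading and orientation data. Write its end as $\Sigma\times[1,\infty)$, and extend the radial coordinate to a positive function $r$ on $X$. We measure tensors in a metric which is invariant under the Liouville flow on the end. A tensor or submanifold is \textbf{asymptotically cylindrical} (AC) if its translates under this flow converge smoothly to an invariant one. For families, we require smooth convergence in the parameters as well. We write $\xi=o(r)$ if $\xi/r$ is AC with limit zero.

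Fix a cylindrical compatible almost complex structure $J_0$. A $2$-form is \textbf{small} if its supremum norm for the metric $d\lambda(\cdot,J_0\cdot)$ is less than $1/2$. Let $\Theta$ be a small closed $2$-form, pulled back from $\Sigma$ near infinity. Then
\[
\omega=d\lambda+\Theta
\]
is a symplectic form taming $J_0$. If $\xi=o(r)$ is a $1$-form and $\Theta+d\xi$ is small, the Moser field of the linear path from $\omega+d\xi$ to $\omega$ is AC with limit zero. It integrates to a symplectomorphism
\begin{equation}\label{eq:moser}
m_\xi\colon(X,\omega+d\xi)\longrightarrow(X,\omega),
\end{equation}
which is asymptotic to the identity and depends smoothly on $\xi$.

\begin{lemma}\label{lem:conical}
Let $\beta\in T_\R^\vee$ be generic and $X=\U_{(\beta,1)}$. Let $\Theta$ be any closed form of class $\Kir(\delta)$ which is pulled back from $\Sigma$ near infinity. For small $\epsilon>0$, the K\"ahler manifold $\U_{(\beta,\exp\delta)}$ is symplectomorphic to $(X,\epsilon^{-1}d\lambda+\Theta)$, compatibly with the Kirwan maps.
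\end{lemma}

\begin{proof}
The torus $T_\R$ acts freely on the Liouville manifold $Y$. Choose a connection $\vartheta$ on $Y\to Y/T_\R$ which near infinity is pulled back from the contact boundary. The form $\bar\lambda=\lambda-\langle\mu_T,\vartheta\rangle$ descends to $Y/T_\R$. The reduced form on $X_\delta=\mu_T^{-1}(\delta)/T_\R$ is $\omega_\delta=d\bar\lambda+\langle\delta,d\vartheta\rangle$.

The map $\mu_T$ is a submersion, homogeneous of degree one. So there is a vector field $e$ on $Y/T_\R$ with $d\mu_T(e)=\delta$, such that $re$ is Liouville-invariant near infinity. Its flow gives diffeomorphisms $f_\epsilon\colon X\to X_{\epsilon\delta}$. The Lie derivative of $\bar\lambda$ along $e$ and the contraction of $d\vartheta$ with $e$ are bounded with all derivatives. Integrating along the flow, we find
\[
\epsilon^{-1}f_\epsilon^*\omega_{\epsilon\delta}=\epsilon^{-1}d\lambda+\Theta+d\xi_\epsilon ,
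\]
where $\xi_\epsilon$ is bounded with all derivatives, uniformly in $\epsilon$. Here we have also used that $\langle\delta,d\vartheta\rangle|_X-\Theta$ has a primitive pulled back from $\Sigma$ near infinity. For small $\epsilon$, both $\Theta$ and $\Theta+d\xi_\epsilon$ are small relative to $\epsilon^{-1}\lambda$, so \eqref{eq:moser} applies. Finally, the Liouville flow of $Y$ identifies $(X_\delta,\omega_\delta)$ with $(X_{\epsilon\delta},\epsilon^{-1}\omega_{\epsilon\delta})$.
\end{proof}

\subsection{Wrapped Floer theory}\label{sec:floer}
We return to a general $(X,\omega)$ as above, with a B-field $b\in H^2(X;\C^\times)$. An almost complex structure is \textbf{admissible} if it is $\omega$-tame and AC, with limit tamed by $d\lambda$.

\begin{definition}
A \textbf{brane} is a graded AC Lagrangian plane $L\subset(X,\omega)$, together with an admissible $J_L$ for which all holomorphic spheres, and all holomorphic discs with boundary on $L$, are constant.
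\end{definition}

The limit of a brane is a Legendrian sphere in $\Sigma$. For transverse branes with disjoint limits, we count polygons using generic domain-dependent admissible structures which equal $J_L$ along the boundary labeled by $L$. A polygon $u$ has weight $\nov^{\omega(u)}b(u)^{-1}$. There are no disc bubbles, and sphere bubbles have codimension two because $c_1=0$ \cite{HoS}. The only new issue is to keep curves in a compact set.

\begin{lemma}\label{lem:confine}
Let $u$ be a holomorphic polygon whose boundary conditions may move through isotopies of branes. Assume that in each strip-like end and thin part of the domain, the two sides have disjoint limits. If $E=\int u^*\omega$, then
\[
\sup r\circ u\le C(1+E),
\]
where $C$ is uniform over compact families of data and under gluing.
\end{lemma}

\begin{proof}
Cover the domain by connected compact pieces $Q$ of bounded geometry and area. We choose each to contain a unit rectangle whose horizontal sides lie on the boundary and carry branes with disjoint limits. Tameness gives $r|du|^2\le Cu^*\omega$. So over a unit neighborhood of $Q$, the part of the graph of $u$ with $r\ge1+E$ has bounded area.

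The graph is a holomorphic curve with totally real boundary condition, and all the data have bounded geometry. By monotonicity \cite[\S4]{Sik}, its area in a unit ball centered on it is bounded below. Hence, over $Q$, the function $\log r$ covers only a bounded interval above $\log(1+E)$. That is,
\[
\max_Qr\le C\max(1+E,\min_Qr).
\]
If $\min_Qr$ is large, every vertical segment of the rectangle maps to a path whose length is bounded below, and then $E\ge C^{-1}\min_Qr$.
\end{proof}

Gromov compactness now defines the Floer complexes and their $A_\infty$ operations over $\K$. An isotopy of branes $L_t$ is generated by functions $H_t$ on $L_t$, with $H_t/r$ AC. Curves with moving boundary are weighted using the locally constant quantity
\[
E_{\mathrm{top}}=E+\int_\partial H_t\,dt .
\]
The isotopy is \textbf{positive} if $H_t/r$ has positive limit. Then $H_t$ is bounded below, so $E\le E_{\mathrm{top}}+C$. Counting discs with one puncture defines a continuation element in $HF^0(L_1,L_0)$. The usual cobordisms show that these elements compose and are invariant under homotopies of positive isotopies, up to the power of $\nov$ given by the normalization of $H_t$.

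\begin{lemma}\label{lem:invariance}
If the limits of a positive isotopy $L_t$ stay disjoint from the limit of $K$, then the continuation map $HF(L_0,K)\to HF(L_1,K)$ is an isomorphism.
\end{lemma}

\begin{proof}
This map counts strips with one moving side. By subdividing, we may assume that $t$ ranges over an interval of small length $\epsilon$. Consider strips whose boundary runs through at most this interval in each direction. Since $|H_t|\le Cr$, Lemma \ref{lem:confine} gives $E\le E_{\mathrm{top}}+C\epsilon(1+E)$. For small $\epsilon$, this bounds $E$ in terms of $E_{\mathrm{top}}$. So the reversed isotopy also defines a map, and the usual homotopies show that it is an inverse.
\end{proof}

A \textbf{wrapping} of $L$ is an isotopy $(L_t)_{t\ge0}$ starting at $L$, whose limit moves by the Reeb flow of a contact form on $\Sigma$. Given branes $L^1,\dots,L^m$, choose wrappings and a sequence of times tending to infinity, such that the resulting branes are in general position. Following \cite[\S3]{GPS1}, form the directed $A_\infty$ category on them and localize it at the continuation elements. We call the result $\cW(X,\omega;b)$.

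The graded category $H^*\cW(X,\omega;b)$ does not depend on these choices. To see this, let $\varphi_t$ be the $\omega$-Hamiltonian flow of a radial function. It acts on branes, and any compact family of isotopies becomes positive when composed with $\varphi_{Ct}$ for $C\gg0$. As in \cite[\S3]{GPS1}, it follows that positive isotopies out of $L$ form a filtered category in which $\varphi_tL$ is cofinal, and that the localization computes $HW(L,K)=\varinjlim HF(L^w,K)$ with its product. Any wrapping $L_t$ for this radial function is joined to $\varphi_tL$ by the path $\varphi_{t-s}L_s$, which is stationary at infinity. So it is cofinal too.

\subsection{Deformations are twists}

\begin{theorem}\label{thm:comparison}
Let $L^1,\dots,L^m$ be graded exact cylindrical planes in $(X,\lambda)$, in general position, and suppose that $\Theta$ vanishes near them. Regard them as branes using $J_0$. For suitable wrappings and Floer data, all structure constants of the directed category are finite sums, and $\cW(X,\omega;b)$ is equivalent to the full subcategory of $\cW(X;b\,\nov^{-[\Theta]})$ on the $L^a$. The same holds after setting $\nov=e^{-1}$.
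\end{theorem}

\begin{proof}
We will find cofinal sequences of exact Lagrangians which are all Lagrangian for a single form $\omega+d\xi_\infty$ as well. The same curves then compute both categories.

Call $(\xi,L)$ a \emph{pair} if $\xi=o(r)$, the form $\Theta+d\xi$ is small, and $L$ is an exact cylindrical plane on which $\Theta+d\xi$ vanishes. By exactness there are no nonconstant $J_0$-holomorphic spheres or discs, so $m_\xi(L,J_0)$ is a brane in $(X,\omega)$. A path of pairs gives an isotopy of branes.

Choose the contact form so that all Reeb chords of the limits of the $L^a$ are nondegenerate. Choose $\tau>0$ such that $2\tau$ is less than every chord length and no multiple of $\tau$ is a chord length. Put $L_j=L^j$ for $j\le m$, and $\xi_m=0$. For $j>m$, we will construct exact planes $L_j$ and forms $\xi_j=\xi_{j-1}+\eta_j$ with these properties:
\begin{enumerate}
\item The $L_j$ are in general position. The limit of $L_j$ is the time $\tau$ Reeb pushoff of that of $L_{j-m}$, and $L_j\cap L_{j-m}$ is a single point $e_j$.
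\item The form $\Theta_j=\Theta+d\xi_j$ vanishes near $L_1\cup\dots\cup L_j$, and $\eta_j$ is pulled back from $\Sigma$ near infinity.
\item The form $\eta_j$ is supported in $\{r\ge j\}$, and $\|\eta_j/r\|_{C^j}\le2^{-j}\epsilon_0$.
\item There is a path of pairs from $(\xi_{j-1},L_{j-m})$ to $(\xi_j,L_j)$, along which the limit moves by the Reeb flow, with pauses.
\end{enumerate}
Here neighborhoods are cylindrical at infinity, and $\epsilon_0$ is a constant small enough that all the forms which occur remain small.

\emph{Step 1: one more Lagrangian.} Let $L=L_{j-m}$. Choose $r_0$ so that everything constructed so far is pulled back from $\Sigma$ on $\{r\ge r_0\}$. Let $h(r)$ vanish for $r\le r_0$, with $h'$ increasing strictly to $\tau$ on $[r_0,2r_0]$ and constant afterward. Let $L^{(s)}$ be the image of $L$ under the time $s$ flow of $h$ for $d\lambda$. By nondegeneracy, the set
\[
B=L^{(1)}\cap(L_1\cup\dots\cup L_{j-1})
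\]
is the disjoint union of the ball $L\cap\{r\le r_0\}$ and finitely many points.

A tubular neighborhood of $L^{(1)}$ is contractible, so $-\Theta_{j-1}$ has a primitive there, which we can take to be pulled back from $\Sigma$ near infinity. Near $B$ this primitive is closed, hence exact. After subtracting an exact form, it vanishes near $B$. Cutting it off close to $L^{(1)}$ gives a form $\eta$ which is supported in $\{r>r_0\}$, vanishes near the earlier Lagrangians, and makes $\Theta_{j-1}+d\eta$ vanish near $L^{(1)}$.

The Poincar\'e lemma with parameters, relative to the ball, likewise gives forms $\eta^{(s)}$ such that $\Theta_{j-1}+d\eta^{(s)}$ vanishes near $L^{(s)}$. They are supported in $\{r>r_0\}$, are pulled back from $\Sigma$ near infinity, and satisfy $\eta^{(0)}=0$. We follow this path by the linear path from $\eta^{(1)}$ to $\eta$.

\emph{Step 2: making the correction small.} Translate the construction on $\{r\ge r_0\}$ outward by the Liouville flow, and extend it over the inner region by $L$ and by zero. This changes neither the earlier data nor the norms of $\eta$ and $\eta^{(s)}$, while $r$ becomes arbitrarily large on their supports. So we can achieve the bounds in (3) for all these forms. Let $\eta_j$ be the translate of $\eta$, and keep the names $h$ and $r_0$ for the translated data.

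Let $f$ be a function equal to $r$ on $\{r\ge r_0\}$, whose restriction to $L$ has one critical point, a nondegenerate minimum. Replace $h$ by $(1-\epsilon/\tau)h+\epsilon f$. For small $\epsilon$, this moves $L^{(1)}$ by a compactly supported isotopy inside the open set where $\Theta_j=0$. The result meets $L$ once in $\{r\le r_0\}$. It misses $L$ elsewhere, since there are no chords of length at most $\tau$. A further small generic perturbation gives $L_j$ and completes the induction.

\emph{Step 3: the limit.} By (2) and (3), the locally finite sum $\xi_\infty=\sum_j\eta_j$ is $o(r)$, and $(\xi_\infty,L_j)$ is a pair for every $j$. It is joined to $(\xi_i,L_j)$, for any $i\ge\max(j,m)$, by a linear path of pairs. Together with (4), this gives isotopies of branes which start at the $L^a$ and pass through all the $m_{\xi_\infty}(L_j,J_0)$. Composing with the flow $\varphi_t$ removes the pauses without moving these branes for $j>m$. We thus obtain wrappings in $(X,\omega)$. The $L_j$ themselves lie along wrappings in $(X,d\lambda)$.

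\emph{Step 4: the comparison.} Choose regular Floer data for the $L_j$ in $(X,d\lambda)$, using cylindrical almost complex structures which are close to $J_0$ and equal to it on the boundary. These are tamed by $\omega+d\xi_\infty$. Through $m_{\xi_\infty}$, they are therefore also Floer data for the non-exact theory, with the same moduli spaces. By exactness, the rigid ones are finite. The area of a polygon is
\[
\int u^*d\lambda+\int u^*(\Theta+d\xi_\infty).
\]
The first term is a difference of actions, which we remove by rescaling the generators. The second is the value on $u$ of a cocycle which represents $[\Theta]$ and vanishes on every $L_j$. So the directed category for $(\omega,b)$ is isomorphic to the exact directed category twisted by $b\,\nov^{-[\Theta]}$.

In each theory, the continuation element in $HF(L_j,L_{j-m})$ is a multiple of $e_j$. Discarding finitely many $j$, we claim that it is nonzero. Since there are no chords of length at most $2\tau$, the isotopy from $L_{j-m}$ to $L_j$ avoids $L_{j-2m}$ at infinity. By Lemma \ref{lem:invariance}, or its exact counterpart in \cite[\S3]{GPS1}, the continuation element acts injectively on the nonzero space $HF(L_{j-m},L_{j-2m})$. This proves the claim. Both categories are therefore the localization at the $e_j$. This description also makes sense at $\nov=e^{-1}$, where it gives the twist by $b\,e^{-[\Theta]}$.
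\end{proof}

We can now define the A-side of Theorem \ref{ith:C}. Let $(\beta,\delta)$ be regular, and choose a generic $\beta'\in T_\R^\vee$. Put the cocores $L_x\subset X=\U_{(\beta',1)}$ in general position. Their union has the homotopy type of a graph, so $\Kir(\delta)$ has a representative $\Theta$ which vanishes near them and is pulled back from $\Sigma$ near infinity. Lemmas \ref{lem:transport} and \ref{lem:conical} identify $\U_{(\beta,\alpha)}$ with $(X,\epsilon^{-1}d\lambda+\Theta)$, and $\Theta$ is small relative to $\epsilon^{-1}\lambda$.

\begin{definition}\label{def:fuk}
The category $\Fuk(\U_{(\beta,\alpha)})$ is $\Perf\cW(X,\epsilon^{-1}d\lambda+\Theta;\Kir(\gamma))$, formed from the cocores. We write $\Fuk_\C(\U_{(\beta,\alpha)})$ for the category obtained by setting $\nov=e^{-1}$ in the model of Theorem \ref{thm:comparison}.
\end{definition}

For $\delta=0$, generation by cocores shows that $\Fuk_\C$ is the usual wrapped Fukaya category with B-field $\Kir(\gamma)$. The proof of Theorem \ref{ith:C} will show that the choices do not matter.

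\section{Tilting bundles and coherent sheaves}

\subsection{Construction of the tilting bundle}
Let $k\supset\C$ be a field and $\alpha\in T^\vee(k)$. Let $\ell$ be a character of $T$ which is nonzero on every circuit. The torus acts freely on the $\ell$-semistable locus, so the GIT quotient $\U_{\alpha,\ell}=Y_\alpha^{\ell\text{-ss}}/T$ is smooth over $k$. It is the crepant resolution we use to define $\Coh(\U_{(\alpha,\beta)})$. If the K\"ahler reduction $\U_{(\alpha,\beta)}$ is free, then it is itself $\U_{\alpha,\ell}$, for $\ell$ in any chamber whose closure contains $\log|\beta|$.

Fix a generic $\beta'\in T^\vee_\R$, with set of chambers $\Xi$. An element $x\in\Xi/M\subset\Z^n/M$ is a character of $T$, and defines a line bundle $\mathcal L_x$ on $\U_{\alpha,\ell}$. We obtain a tilting bundle by restriction from the Lawrence toric variety, as \v Spenko and Van den Bergh do in the additive case \cite{SVdB}.

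\begin{proposition}\label{prop:tilting}
The bundle $\mathcal T=\bigoplus_{x\in\Xi/M}\mathcal L_x$ is a tilting generator on $\U_{\alpha,\ell}$, and $\End(\mathcal T)\cong A_{(\alpha,1,1)}$. In particular, $\Coh(\U_{\alpha,\ell})\cong\Perf A_{(\alpha,1,1)}$ is independent of $\ell$ and $\beta'$.
\end{proposition}

\begin{proof}
Let $\mathcal Y=(\mathbb A^{2n})^{\ell\text{-ss}}/T$, and let $\nabla\subset\mathfrak t_\R^\vee$ be the image of $[0,1]^n$. We use the theorem of Halpern-Leistner and Sam \cite[Theorem 1.2]{HLS} for the symplectic representation $\mathbb A^{2n}$ of $T$. Suppose that a translate of $\nabla$ has no characters on its boundary. The theorem states that the line bundles given by the characters in this translate generate a subcategory of $\Coh([\mathbb A^{2n}/T])$, and that this subcategory restricts by an equivalence to $\Coh(\mathcal Y)$.

The set $\Xi/M$ consists of the characters in the interior of $\tilde\beta'-\nabla$, which is a translate of $\nabla$. The facets of $\nabla$ lie on integer levels of circuits, so by genericity there are no characters on the boundary. Hence $\bigoplus_x\mathcal L_x$ is a tilting generator on $\mathcal Y$. Moreover, $\Hom(\mathcal L_x,\mathcal L_y)$ is free over $k[z_1w_1,\dots,z_nw_n]$, with basis the monomials
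\[
\mathbf z^{\,e}=\prod_{e_i>0}z_i^{e_i}\prod_{e_i<0}w_i^{-e_i},\qquad e\in y-x+M .
\]

The map $(z_iw_i)_i\colon\mathcal Y\to\mathbb A^n$ is flat. The variety $\U_{\alpha,\ell}$ is its base change along the map $\Spec S\to\mathbb A^n$ given by $z_iw_i\mapsto a_it^{u_i}-1$. By base change, $\mathcal T$ has no higher self-extensions, and its Hom spaces are free over $S$ on the same monomials. It generates because $\U_{\alpha,\ell}\to\mathcal Y$ is affine. Finally, $c_{yx}\mapsto\mathbf z^{\,y-x}$ respects composition, since each hyperplane $H_{i,k}$ crossed twice contributes one factor $z_iw_i=f_{H_{i,k}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ith:C}]
Put $\alpha_\nov=\gamma\nov^{-\delta}\in T^\vee(\K)$, so that $\Kir(\gamma)\nov^{-[\Theta]}=\Kir(\alpha_\nov)$. By Theorems \ref{thm:comparison} and \ref{ith:A}, the endomorphism algebra of the cocores in Definition \ref{def:fuk} is $A_{(\alpha_\nov,1,1)}$ for one choice of wrappings and Floer data. By Section \ref{sec:floer}, its cohomology is the same for every choice. This cohomology lies in degree zero, so it determines the $A_\infty$ algebra. Proposition \ref{prop:tilting} over $\K$ now gives the first equivalence. At $\nov=e^{-1}$ the twist is $\Kir(\gamma\exp\delta)=\Kir(\alpha)$, and Theorem \ref{ith:A} and Proposition \ref{prop:tilting} over $\C$ give the second. Both equivalences send the cocore $L_x$ to the line bundle $\mathcal L_x$.
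\end{proof}

\subsection{Quantization}
Let $\mathcal D_{\mathbf q}$ be the tensor product over $i$ of the $R$-algebras generated by $z_i,w_i,s_i^{\pm1}$, with relations
\[
z_iw_i=s_i-1,\qquad w_iz_i=q_is_i-1 .
\]
It is free over $R[s_1^{\pm1},\dots,s_n^{\pm1}]$ on the monomials $\mathbf z^{\,e}$, and $s_i\mathbf z^{\,e}=q_i^{e_i}\mathbf z^{\,e}s_i$. The monomials with $e\in M$ span the invariant subalgebra $\mathcal D_{\mathbf q}^T$. If $\mathbf q$ is constant on circuits, the elements $s^\sigma$ with $\sigma\in\tZ$ are central in it. The \textbf{quantum multiplicative hypertoric algebra} at level $\alpha'\in T^\vee(R)$ is
\[
\mathcal D_{\mathbf q}^T\big/\big(s^\sigma-\alpha'(\sigma)\mid\sigma\in\tZ\big).
\]

\begin{proof}[Proof of Theorem \ref{ith:D}]
By Theorem \ref{ith:A}, $HW^*(L_x,L_x)$ is free over $S$ on the elements $\tau_m^{-1}c_{x+m,x}$, for $m\in M$. Send
\[
s_i\mapsto a_iq_i^{x_i}t^{u_i},\qquad\mathbf z^{\,m}\mapsto\tau_m^{-1}c_{x+m,x}.
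\]
Then $q_i^ks_i-1$ goes to $f_{H_{i,x_i+k}}$. These are exactly the factors produced by canceling $z_i$ against $w_i$ in a product of monomials, so the map is a homomorphism. Comparing bases, it identifies $HW^*(L_x,L_x)$ with the quantum algebra at the level $\sigma\mapsto\alpha(\sigma)\prod_iq_i^{x_i\sigma_i}$.

For the second claim, let $y$ be a chamber and $\mathfrak m\subset S$ a maximal ideal. Let $I$ be the set of $i$ such that some $f_{H_{i,k}}$ lies in $\mathfrak m$. If $I$ contained the support of a circuit $\sigma$, the relation $\prod_it^{\sigma_iu_i}=1$ would give $\alpha(\sigma)\in q_\sigma^\Z$. So the $u_i$ with $i\in I$ are independent. By unimodularity, there is an $m\in M$ with $x_i+m_i=y_i$ for all $i\in I$, and then $c_{y,x+m}c_{x+m,y}\notin\mathfrak m$. Hence the endomorphisms of $y$ which factor through translates of $x$ generate the unit ideal. So $L_y$ is a summand of a finite sum of copies of $L_x$.
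\end{proof}

\end{document}
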